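\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
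\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sha}{Sha}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}

\title{Pointwise surjective presentations\\ and Weil--Ch\^atelet groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fields $F$ for which every algebraic stack of finite type has a presentation of finite type that is onto on $F$-points. They are exactly the fields for which every torsor under an abelian variety over $F(\sqrt{-1})$ is trivial. For a given stack, one presentation serves for all Henselian local rings with such residue fields. Every other Henselian local ring fails for some smooth stack. This gives the optimal form of a theorem of Aizenbud and Avni on finite and real closed fields.

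The main ingredient is a theorem of Artin--Schreier type: if the periods of torsors under abelian varieties over a field are bounded in each dimension, then adjoining $\sqrt{-1}$ splits all of these torsors.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\fX$ be an algebraic stack of finite type, and let $X\to\fX$ be a presentation, that is, a smooth surjection from a scheme of finite type. If every $R$-point of $\fX$ lifts to $X$, then the groupoid $\fX(R)$ is described by the $R$-points of $X$ and of $X\times_\fX X$, hence by a finite amount of algebraic data. Aizenbud and Avni \cite[Theorem A]{AA} proved that $X$ can be chosen so that this holds for all Henselian local rings $R$ with finite or real closed residue field. For stacks with affine stabilizers they allowed all perfect residue fields, and Deshmukh and Hall \cite{DH} later removed the perfectness assumption.

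For general stacks, some restriction on the field is unavoidable. If $A$ is an abelian variety and $X\to BA$ is a presentation, then the $A$-torsors that come from field-valued points of $X$ have bounded period. Over many fields the periods are unbounded (cf.\ \cite{LT} and \cite[Remark 2.4]{DR}).

In this paper we find the exact restriction. The main point is a rigidity phenomenon, valid over every field: either the periods are unbounded in some fixed dimension, or none of them exceeds $2$.

\subsection{Formulation of the main results}

Let $S$ be a Noetherian scheme. Stacks, and the sources of their presentations, are assumed to be quasi-separated and of finite type over $S$. No finiteness is imposed on test schemes. Torsors and cohomology over fields are taken in the fppf topology.

\begin{definition}[{\cite{AA}}]
A presentation $X\to\fX$ is \emph{$T$-onto}, for an $S$-scheme $T$, if every $S$-morphism $T\to\fX$ lifts to $X$ up to isomorphism. It is \emph{$\cS$-onto}, for a class $\cS$ of $S$-schemes, if it is $T$-onto for all $T\in\cS$.
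\end{definition}

\begin{definition}$ $
\begin{itemize}
\item Following \cite[\S1.2]{Cl}, a field is called WC(0) if every torsor under an abelian variety over it is trivial.
\item $\cF_w$ is the class of fields $F$ such that $F(\sqrt{-1})$ is WC(0).
\item $\cH$ is the class of $S$-schemes that are spectra of Henselian local rings, and $\cH_w\subset\cH$ consists of those whose residue field is in $\cF_w$.
\item $\fT_g$ is the $S$-stack of pairs consisting of a principally polarized abelian scheme of dimension $g$ and a torsor under it.
\end{itemize}
\end{definition}

Besides finite and real closed fields, $\cF_w$ contains all pseudo algebraically closed (PAC) fields, perfect or not. Among these are the pseudo-finite fields and the infinite algebraic extensions of finite fields. It also contains all pseudo real closed fields, such as the field of totally real algebraic numbers, and the non-PAC WC(0) fields of Geyer and Jarden (see \cite[\S1.2]{Cl}).

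Our main result says that $\cH_w$ is the largest subclass of $\cH$ for which the theorem of \cite{AA} on arbitrary stacks is true.

\begin{introtheorem}[See \S\ref{sec:onto}]\label{thm:main}$ $
\begin{enumerate}
\item Every stack $\fX$ has an $\cH_w$-onto presentation $X\to\fX$ with $X$ affine. One can require in addition that every point $T\to\fX$ with $T\in\cH$ lifts to $X$ as soon as its stabilizer at the closed point is affine.
\item If $T\in\cH$ and $T\notin\cH_w$, then there is a $g$ such that the smooth stack $\fT_g$ has no $T$-onto presentation.
\end{enumerate}
\end{introtheorem}

The second part rests on a statement about fields.

\begin{definition}
A field $F$ has \emph{bounded periods} if, for every $g$, there is an integer $e_g\geq1$ that kills $H^1(F,A)$ for all $g$-dimensional abelian varieties $A$ over $F$.
\end{definition}

\begin{introtheorem}[See \S\ref{sec:periods}]\label{thm:periods}
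For any field $F$, the following are equivalent:
\begin{enumerate}
\item $F$ has bounded periods.
\item $2\cdot H^1(F,A)=0$ for every abelian variety $A$ over $F$.
\item $F\in\cF_w$.
\item Every smooth, projective, geometrically connected curve over $F(\sqrt{-1})$ has a divisor of degree $1$.
\end{enumerate}
\end{introtheorem}

Condition 1 cannot be restricted to finitely many $g$, and the bound in it cannot be allowed to depend on $A$. See Remark \ref{rem:sharp}.

\subsection{Applications}

Theorem \ref{thm:main} makes the set $\pi_0(\fX(R))$ of isomorphism classes uniformly definable. The rings covered include $k[[t]]$ for all finite and pseudo-finite fields $k$.

\begin{introcorollary}
Let $\fX$ be a stack over $\bZ$. There is a morphism $f:Y\to X\times X$ of affine schemes of finite type such that, whenever $\Spec R\in\cH_w$, the set $f(Y(R))$ is an equivalence relation on $X(R)$ with quotient $\pi_0(\fX(R))$.
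\end{introcorollary}

\begin{proof}
As in \cite[\S1.2]{AA}, apply the theorem to $\fX$ and then to $X\times_\fX X$.
\end{proof}

Theorem \ref{thm:periods} produces torsors of large period from a single non-trivial torsor.

\begin{introcorollary}
Let $F$ be a field that is not formally real. If some abelian variety over $F$ has a non-trivial torsor, then, for some $g$, the torsors under $g$-dimensional abelian varieties over $F$ have unbounded periods.
\end{introcorollary}

\begin{proof}
Suppose that $F$ has bounded periods. We show that $F$ is WC(0). By Theorem \ref{thm:periods}, we may assume that $\operatorname{char}F\neq2$. Proposition \ref{prop:brauer} below, applied to the finite separable extensions of $F(\sqrt{-1})$, gives $\operatorname{cd}_2F(\sqrt{-1})\leq1$. The absolute Galois group of $F$ is torsion-free, so $\operatorname{cd}_2F\leq1$ by \cite{Se3}. Hence every $H^1(F,A)$ is $2$-divisible. It is also killed by $2$.
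\end{proof}

\subsection{Related results}

If $X$ is not required to be quasi-compact, every stack has a smooth cover that is onto for all fields. This goes back to \cite[\S6]{LMB}; see \cite{DH} for the general case and its history. For affine stabilizers, quasi-compact covers were constructed in \cite{Pir}, \cite{AA} and \cite[Theorem 1.2]{DH}. Theorem \ref{thm:main}(1) contains both parts of \cite[Theorem A]{AA} and, for stacks of finite type, the existence of the affine cover of \cite{DH}. Its proof follows the strategy of \cite{AA}. Most of our work goes into the converse.

Torsors of large period have been constructed over particular classes of fields, for example in \cite{LT} and \cite{CL}. Theorem \ref{thm:periods} assumes nothing about the field. Its proof is related to the problem of splitting Brauer classes by curves of genus one. Two devices that we use appear in \cite{AnAu}: Tate curves with a large component group, to handle local classes, and isogenies, to handle cyclic algebras. Over number fields the splitting problem is treated in \cite{AAS}. Lemma \ref{lem:global} is a statement of the same kind, and we make no claim of novelty for that step.

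\subsection{Sketch of the proof of the main results}

Let $F$ have bounded periods and contain $\sqrt{-1}$. A divisible group of finite exponent is zero, and the obstructions to divisibility in $H^1(F,A)$ are controlled by Brauer groups. So the task in Theorem \ref{thm:periods} is to show that $\Br(F)=0$.

\begin{enumerate}[{Step} 1.]
\item To an elliptic curve with a point we attach an embedding of $\mu_m$ in a finite Galois module $M$. The bound $e_1$ forces $H^2(F,\mu_m)\to H^2(F,M)$ to be injective.
\item Given a Brauer class of a global subfield of $F$, we choose the curve so that the class dies in the cohomology of $M$. Hence the class dies over $F$.
\item It follows that torsors under semiabelian varieties over a number field $k$, with $\sqrt{-1}\in k\subset F$, become trivial over $F$.
\item We repeat Step 2 for the cyclic algebra $(\chi,t)$ over $k(t)$, where $\chi$ is a character defined over $k$. This time there is a global obstruction. It is a torsor under a semiabelian variety over $k$, so Step 3 removes it.
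\item We now know that norm maps from constant extensions of $F$ are surjective, modulo $\ell$-th powers for a prime $\ell\neq\operatorname{char}F$. This makes certain torsors under constant elliptic curves highly divisible, hence trivial, and that splits all cyclic algebras of degree $\ell$. For $\ell=\operatorname{char}F$ we use a supersingular curve.
\end{enumerate}

For Theorem \ref{thm:main}(1), we bound the degree of the field extension needed to lift a point to a given presentation, and then remove the extension by Weil restriction. The extensions may be inseparable. Theorem \ref{thm:main}(2) follows from Theorem \ref{thm:periods}, because a family of torsors of finite type has bounded periods.

\section{Fields with bounded periods (Proof of Theorem \ref{thm:periods})}\label{sec:periods}

We use two standard facts without further comment. First, if $F'/F$ is finite and separable, then $H^1(F',A)=H^1(F,\Res_{F'/F}A)$. Hence having bounded periods, and being WC(0), pass from $F$ to $F'$. Second, a torsor $Q$ under an abelian variety that has a closed point of degree $n$ is killed by $n$, since $\operatorname{Sym}^nQ$ maps to the torsor $nQ$.

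The key statement is the following.

\begin{proposition}\label{prop:brauer}
If $F$ has bounded periods and $\sqrt{-1}\in F$, then $\Br(F)=0$.
\end{proposition}

We prove it in \S\ref{sec:prf.brauer}, after the preparations of \S\S\ref{sec:pointed}--\ref{sec:kt}. First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:periods}]
The implication $3\Rightarrow2$ follows by restriction and corestriction, and $2\Rightarrow1$ is trivial.

$1\Rightarrow3$. We may assume that $\sqrt{-1}\in F$. By Proposition \ref{prop:brauer}, all finite separable extensions of $F$ have trivial Brauer group. So, for $F'/F$ finite Galois, the $\Gal(F'/F)$-module $F'^\times$ is cohomologically trivial, and so is its tensor product with any lattice \cite[Ch.\ IX and Ch.\ X, \S7]{Se1}. Thus $H^1(F,T)=H^2(F,T)=0$ for every torus $T$.

A finite group of multiplicative type is the kernel of an isogeny of tori, so its $H^2$ vanishes. In characteristic $p$, the same holds for $\alpha_p$, and for commutative \'etale $p$-groups because $\operatorname{cd}_pF\leq1$. Every finite commutative group scheme is a successive extension of groups of these three kinds. Hence $H^2(F,A[n])=0$ for all $A$ and $n$. So $H^1(F,A)$ is divisible and of finite exponent, hence zero.

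$3\Rightarrow4$. For a curve $C$ over $F(\sqrt{-1})$, the torsor $\Pic^1_C$ has a rational point. This point comes from a divisor, since $\Br(F(\sqrt{-1}))=0$ by Proposition \ref{prop:brauer}.

$4\Rightarrow3$. Finite fields are WC(0) by Lang's theorem. Over an infinite field, a torsor of positive dimension contains a smooth, projective, geometrically connected curve, by Bertini's theorem. So it has a zero-cycle of degree $1$ and is trivial.
\end{proof}

\subsection{Pointed elliptic curves}\label{sec:pointed}

Fix integers $m\geq2$ and $N\geq2$ with $m\mid N$. In this subsection, $K$ is a field in which $N$ is invertible.

\begin{notation}
Let $\Aff\subset\GL_3(\bZ/N)$ be the group of matrices with last row $(0,0,1)$, and let
\[
\Gamma=\Aff\cap\SL_3(\bZ/N)=(\bZ/N)^2\rtimes\SL_2(\bZ/N).
\]
Let $u_{ij}$ be the elementary matrix $x\mapsto x+x_j\varepsilon_i$, where $\varepsilon_1,\varepsilon_2,\varepsilon_3$ is the standard basis, and put $\Gamma_{ij}=\langle u_{ij}\rangle$.
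\end{notation}

The subgroups $\Gamma_{12},\Gamma_{21},\Gamma_{13}$ generate $\Gamma$, and the first two are conjugate in $\Gamma$. All three are normalized by the matrices $\operatorname{diag}(c,1,1)$, so their $\Aff$-conjugates are $\Gamma$-conjugates.

\begin{notation}
For an elliptic curve $E$ over $K$ and $P\in E(K)$, put
\[
\Lambda=\{(x,i)\in E(K^{sep})\times\bZ\mid Nx=iP\}\,/\,\bZ\cdot(P,N).
\]
This is an extension $0\to E[N]\to\Lambda\to\bZ/N\to0$ of Galois modules killed by $N$. Its class is the Kummer class $\delta(P)\in H^1(K,E[N])$. A basis of $\Lambda$ is \emph{adapted} if its first two vectors span $E[N]$ and the third maps to $1$. Such a basis gives a representation $\rho_{E,P}:\Gal_K\to\Aff$, well defined up to conjugacy, whose determinant is the cyclotomic character. Put
\[
L=\{x\in\Lambda\mid mx_3=0\},\qquad M=\Hom(L,\mu_N).
\]
By the Weil pairing, we have mutually dual exact sequences
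\[
0\to E[N]\to L\to\bZ/m\to0,\qquad 0\to\mu_m\overset{\iota}{\to}M\to E[N]\to0.
\]
\end{notation}

\begin{lemma}\label{lem:inj}
If $N/m$ kills $H^1(K,E)[N]$, then $\iota_*:H^2(K,\mu_m)\to H^2(K,M)$ is injective.
\end{lemma}

\begin{proof}
The connecting map of $0\to\mu_N\to\Hom(\Lambda,\mu_N)\to E[N]\to0$ sends $\xi\in H^1(K,E[N])$ to $\pm\,\xi\cup\delta(P)$. In $\Br(K)$ this is, up to sign, the Tate pairing $\langle P,\bar\xi\rangle$, where $\bar\xi\in H^1(K,E)[N]$ is the image of $\xi$ (see \cite[\S2.2]{AnAu}). The sequence for $M$ is the pushout of this one along $\zeta\mapsto\zeta^{N/m}$. So its connecting map, followed by the injection $H^2(K,\mu_m)\to\Br(K)$, sends $\xi$ to $\pm\langle P,(N/m)\bar\xi\rangle=0$.
\end{proof}

Suppose that $F$ has bounded periods and that $m$ is invertible in $F$. Let $N(F,m)$ be $m$ times the largest divisor of $e_1$ that is invertible in $F$. For $N=N(F,m)$, Lemma \ref{lem:inj} applies to \emph{every} pair $(E,P)$ over $F$. We may therefore choose the curve after choosing $N$.

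\begin{lemma}\label{lem:group}
We have $L^\Gamma=0$. A class in $H^1(\Gamma,L)$ that vanishes on $\Gamma_{12}$, $\Gamma_{21}$ and $\Gamma_{13}$ is zero.
\end{lemma}

\begin{proof}
The natural map
\[
L\to(u_{12}-1)L\times(u_{21}-1)L\times(u_{13}-1)L
\]
is $x\mapsto(x_2\varepsilon_1,x_1\varepsilon_2,x_3\varepsilon_1)$, so it is bijective. Injectivity gives the first claim. By surjectivity, a cocycle whose class vanishes on the three subgroups agrees with a single coboundary at $u_{12},u_{21},u_{13}$. These elements generate $\Gamma$.
\end{proof}

\begin{definition}
Let $v$ be a normalized discrete valuation of $K$, with completion $K_v$. We say that $(E,P)$ has \emph{type $(a,b)$ at $v$} if the restriction of $\rho_{E,P}$ to $\Gal_{K_v}$ is conjugate in $\Aff$ to the representation attached to a Tate curve $\Gm/q^\bZ$ and a point $z\in K_v^\times$, with $v(q)=a$ and $v(z)=b$.
\end{definition}

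\begin{lemma}\label{lem:tate}$ $
\begin{enumerate}
\item For type $(N,1)$, the $\Gal_{K_v}$-invariants of $\Lambda$ lie in $E[N]$.
\item If the residue characteristic is $0$, then the image of inertia is conjugate to $\Gamma_{13}$ for type $(N,1)$, and to $\Gamma_{12}$ for type $(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $(E,P)=(\Gm/q^\bZ,z)$. If $i\in\bZ/N$ lifts to an invariant element, then $i\delta(P)=0$, that is, $z^i\in K_v^{\times N}q^\bZ$. Taking valuations gives $i=0$. For the second claim, use the adapted basis $\zeta_N$, $q^{1/N}$, $(z^{1/N},1)$. A suitable generator of inertia acts in it by $u_{12}^au_{13}^b$.
\end{proof}

The curves we need are supplied by the next proposition, proved in Appendix \ref{app:curves}. Recall that global fields and the fields $k(t)$ are Hilbertian.

\begin{proposition}\label{prop:curves}
Let $K$ be Hilbertian, and let $\Sigma$ be a finite set of normalized discrete valuations of $K$. For $v\in\Sigma$, let $a_v\geq1$ and $b_v$ be integers. Then there is a pair $(E,P)$ over $K$, of type $(a_v,b_v)$ at each $v\in\Sigma$, such that the image of $\rho_{E,P}$ contains $\Gamma$.
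\end{proposition}

\subsection{Global subfields}

\begin{lemma}\label{lem:global}
Let $F$ have bounded periods, let $K\subset F$ be a global field with no real places, and let $m$ be invertible in $K$. Then $\Br(K)[m]\to\Br(F)$ is zero.
\end{lemma}

\begin{proof}
Let $\alpha\in H^2(K,\mu_m)$ and put $N=N(F,m)$. The set $\Sigma$ of places where $\alpha$ is non-zero is finite, and its elements are non-archimedean. Choose $(E,P)$ as in Proposition \ref{prop:curves}, of type $(N,1)$ at every $v\in\Sigma$. By Lemma \ref{lem:inj}, applied over $F$, it is enough to show that $\iota_*\alpha=0$ in $H^2(K,M)$.

For $v\in\Sigma$, local duality \cite[I.2.3]{Mi} identifies the dual of $H^2(K_v,\mu_m)\to H^2(K_v,M)$ with $H^0(K_v,L)\to\bZ/m$. This map is zero by Lemma \ref{lem:tate}. So $\iota_*\alpha$ lies in the group $\Sha^2(K,M)$ of everywhere locally trivial classes. By Poitou--Tate duality \cite[I.4.10]{Mi}, this group is dual to $\Sha^1(K,L)$.

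Let $\Gamma'\supset\Gamma$ be the image of $\rho_{E,P}$. By Chebotarev's theorem, an element of $\Sha^1(K,L)$ vanishes on $\ker\rho_{E,P}$, so it comes from a class $c\in H^1(\Gamma',L)$. By the same theorem, $c$ vanishes on every cyclic subgroup. Lemma \ref{lem:group} gives $c|_\Gamma=0$. Since $\Gamma$ is normal in $\Gamma'$ and $L^\Gamma=0$, inflation-restriction gives $c=0$.
\end{proof}

\begin{corollary}\label{cor:semiab}
Let $F$ have bounded periods, and let $k\subset F$ be a totally imaginary number field. Then $H^1(k,J)\to H^1(F,J)$ is zero for every semiabelian variety $J$ over $k$.
\end{corollary}

\begin{proof}
We first show that $H^2(k,Z)\to H^2(F,Z)$ is zero for every finite $\Gal_k$-module $Z$. Choose a finite extension $k'/k$ over which $Z\cong\bigoplus_r\mu_{n_r}$, and put $Z'=\Res_{k'/k}Z_{k'}$. The trace $Z'\to Z$ is onto, and $\operatorname{cd}k\leq2$ \cite[II.4.4]{Se2}. So $H^2(k,Z')\to H^2(k,Z)$ is onto. By Shapiro's lemma, $H^2(k,Z')\to H^2(F,Z')$ is the sum of the maps $\Br(k')[n_r]\to\Br(k'\otimes_kF)[n_r]$. These vanish by Lemma \ref{lem:global}, because each factor of $k'\otimes_kF$ has bounded periods.

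The group $H^1(F,J)$ is killed by some $n\geq1$, since this holds for tori and for abelian varieties. Let $\xi\in H^1(k,J)$. Its boundary in $H^2(k,J[n])$ vanishes over $F$, so $\xi_F\in nH^1(F,J)=0$.
\end{proof}

\subsection{Cyclic algebras with a constant character}\label{sec:kt}

Over $k(t)$, the next lemma takes the place of Poitou--Tate duality. Cohomology of curves is \'etale, and a bar denotes base change to $\bar k$.

\begin{lemma}\label{lem:curve}
Let $k\subset F$ be fields of characteristic $0$ such that every torsor under a semiabelian $k$-variety has an $F$-point. Let $\cG$ be a constructible sheaf of finite abelian groups on $C=\bP^1_k$, let $U\subset C$ be a non-empty affine open set, and let $\pi:U'\to U$ be a finite \'etale cover. Assume that:
\begin{enumerate}[(a)]
\item $\pi^*\cG\cong\bigoplus_{r=1}^s\mu_{n_r}$;
\item $H^0(\bar C,\cG)=H^2(\bar C,\cG)=0$;
\item the map $\tau:H^1_c(\bar U',\pi^*\cG)\to H^1(\bar C,\cG)$ induced by the trace is onto.
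\end{enumerate}
Then $x^*\gamma=0$ for all $\gamma\in H^2(C,\cG)$ and $x\in U(F)$.
\end{lemma}

\begin{proof}
Let $j':U'\to C'$ be the smooth compactification, with reduced boundary $D$, and extend $\pi$ to a finite map $C'\to C$. Put $\cG'=\bigoplus_r j'_!\mu_{n_r}$. Then $\tau$ is induced by a map of sheaves $\pi_*\cG'\to\cG$, which is the trace over $U$.

Let $\cU$ be the sheaf of units on $C'$ that equal $1$ on $D$. Since $D$ meets every geometric component, $H^0(\bar C',\cU)$ is trivial. The classes in $H^1(\bar C',\cU)$ of degree $0$ on every component form the group $J(\bar k)$, where $J$ is the generalized Jacobian of $(C',D)$. This is a semiabelian variety over $k$, and the same description holds over $\bar F$. The Kummer sequences $0\to j'_!\mu_n\to\cU\to\cU\to0$ identify
\[
H:=H^1(\bar C',\cG')
\]
with the kernel of the isogeny $(n_1,\dots,n_s):J^s\to J^s$. Put $V=H^1(\bar C,\cG)$ and $J'=J^s/\ker\tau$. By (c), we get a commutative diagram with exact rows
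\[
\begin{array}{ccccccccc}
0&\to&H&\to&J^s&\to&J^s&\to&0\\
&&\downarrow{\scriptstyle\tau}&&\downarrow&&\|&&\\
0&\to&V&\to&J'&\to&J^s&\to&0.
\end{array}
\]

For a sheaf $\mathcal A$ on $C$ with $H^0(\bar C,\mathcal A)=0$, the Hochschild--Serre spectral sequence gives a map $H^1(k,H^1(\bar C,\mathcal A))\to H^2(C,\mathcal A)$. It is functorial in the sheaf and in the base field, and the same applies to $C'$. For $\cG$ it is an isomorphism, by (b). So we may regard $\gamma$ as an element of $H^1(k,V)$.

By hypothesis, $\gamma_F$ vanishes in $H^1(F,J')$. Hence it is the boundary of a point of $J^s(F)$ in the lower row. Let $\eta\in H^1(F,H)$ be the boundary of the same point in the upper row. Then $\tau(\eta)=\gamma_F$, and $\eta$ vanishes in $H^1(F,J^s)$. By functoriality, the image $\eta'\in H^2(C'_F,\cG')$ of $\eta$ maps to $\gamma_F\in H^2(C_F,\cG)$ and vanishes in $H^2(C'_F,\cU)^s$.

Now restrict to $\pi^{-1}(x)$, the spectrum of an \'etale $F$-algebra. The components of $\eta'$ vanish in $H^2(\pi^{-1}(x),\Gm)$, hence in $H^2(\pi^{-1}(x),\mu_{n_r})$ by Hilbert 90. The class $x^*\gamma$ is the trace of $\eta'|_{\pi^{-1}(x)}$, so it is zero.
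\end{proof}

For the rest of \S\ref{sec:kt}, $F$ has bounded periods and contains $\sqrt{-1}$. Call a field \emph{small} if it contains $\sqrt{-1}$ and is finite over its prime field.

\begin{lemma}\label{lem:constant}
Let $k\subset F$ be small, let $m$ be invertible in $k$, and let $\chi\in H^1(k,\bZ/m)$. Then the cyclic class $(\chi,b)\in H^2(F,\mu_m)$ vanishes for every $b\in F^\times$.
\end{lemma}

\begin{proof}
The class is defined over $K=k(b)$. If $K$ is finite there is nothing to prove, and if $K$ is global we apply Lemma \ref{lem:global}. In the remaining case, $k$ is a totally imaginary number field and $b$ is transcendental. Identify $K$ with the function field $k(t)$ of $C=\bP^1_k$ by $t\mapsto b$.

Put $N=N(F,m)$. Choose $(E,P)$ over $K$ as in Proposition \ref{prop:curves}, of type $(N,1)$ at $t=0,\infty$ and of type $(1,0)$ at $t=-1$. Let $U\subset C\smallsetminus\{0,1,-1,\infty\}$ be a non-empty open set over which $(E,P)$ has good reduction. Then $L$ and $M$ are locally constant sheaves on $U$. Put $C^\circ=C\smallsetminus\{1\}$, let $j:U\to C^\circ$ be the inclusion, and let $\cG$ be the extension of $j_*M$ by zero to $C$. Let $\pi:U'\to U$ be the $\Aff$-torsor of adapted bases.

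\begin{enumerate}[{Step} 1.]
\item \emph{The image of $\pi_1(\bar U)$ is $\Gamma$.}

This image lies in $\Gamma$, since the determinant is cyclotomic. It is normal in the image of $\rho_{E,P}$, hence in $\Gamma$. By Lemma \ref{lem:tate} it contains conjugates of $\Gamma_{12}$ and $\Gamma_{13}$, so it equals $\Gamma$. It also follows that each of $\Gamma_{12},\Gamma_{21},\Gamma_{13}$ is the image of an inertia subgroup of $\pi_1(\bar U)$ at $-1$ or at $0$.

\item \emph{The hypotheses of Lemma \ref{lem:curve} hold.}

The hypothesis on $k\subset F$ is Corollary \ref{cor:semiab}, and (a) holds because $\pi^*L$ is constant. A section of $j_*M$ over $\bar C^\circ$ that vanishes near $1$ is zero, so $H^0(\bar C,\cG)=0$. By Poincar\'e duality for $j_*$ \cite[\S\S1--2]{De}, the group $H^i(\bar C,\cG)=H^i_c(\bar C^\circ,j_*M)$ is dual to $H^{2-i}(\bar C^\circ,j_*L)$. For $i=2$ the latter is $L^\Gamma=0$. This proves (b).

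The group $H^1(\bar C^\circ,j_*L)$ consists of the classes in $H^1(\pi_1(\bar U),L)$ that vanish on the inertia groups at all points of $\bar C^\circ\smallsetminus\bar U$. The dual of $\tau$ is restriction to $H^1(\bar U',L)$. A class in its kernel is inflated from $H^1(\Gamma,L)$. Since inflation is injective on $H^1$, Step 1 shows that it vanishes on $\Gamma_{12},\Gamma_{21},\Gamma_{13}$. It is therefore zero, by Lemma \ref{lem:group}. This proves (c).

\item \emph{Let $\alpha=(\chi,t)\in H^2(C\smallsetminus\{0,\infty\},\mu_m)$. Then $\iota_*\alpha\in H^2(U,M)$ extends to a class $\gamma\in H^2(C,\cG)$.}

For $v\in C\smallsetminus U$, let $\cO^h_v$ be the Henselian local ring and $K^h_v$ its fraction field. By the localization sequence and excision, it is enough to show that the image of $\iota_*\alpha$ in each $H^2(K^h_v,M)$ comes from $H^2(\cO^h_v,\cG)$.

For $v=1$ this image is zero, since $t$ is an $m$-th power in $K^h_v$. For $v\neq0,1,\infty$, the class $\alpha$ is defined at $v$, and $\iota$ extends to $\mu_m\to j_*M$. For $v=0,\infty$, let $I\cong\widehat\bZ$ be the inertia group. There is an exact sequence, functorial in $M$,
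\[
H^2(\cO^h_v,j_*M)=H^2(k,M^I)\to H^2(K^h_v,M)\to H^1(k,H^1(I,M)).
\]
So it suffices that $H^1(I,\mu_m)\to H^1(I,M)$ be zero. This is the map $\mu_m\to M_I$ on coinvariants, whose dual is $L^I\to\bZ/m$. The latter vanishes, because $I$ acts through a conjugate of $\Gamma_{13}$, and the fixed vectors of $\Gamma_{13}$ have $x_3=0$.
\end{enumerate}

Since $b$ is transcendental, it is a point of $U(F)$. Lemma \ref{lem:curve} gives $\iota_*(\chi,b)=b^*\gamma=0$ in $H^2(F,M)$, and Lemma \ref{lem:inj} gives $(\chi,b)=0$.
\end{proof}

\begin{corollary}\label{cor:norms}
Let $k\subset F$ be small, let $k'/k$ be a finite Galois extension, and let $\ell\neq\operatorname{char}F$ be a prime. Then the norm map $(Fk')^\times\to F^\times/F^{\times\ell}$ is onto.
\end{corollary}

\begin{proof}
A Sylow $\ell$-subgroup of $\Gal(Fk'/F)$ gives a tower $F\subset F_0\subset\dots\subset F_s=Fk'$ in which $[F_0:F]$ is prime to $\ell$ and each $F_{r+1}/F_r$ is cyclic of degree $\ell$. The norm from $F_0$ is onto modulo $\ell$-th powers. The extension $F_{r+1}/F_r$ is cut out by a character $\chi$ defined over the small field $k'\cap F_r$. By Lemma \ref{lem:constant}, applied to $F_r$, we have $(\chi,b)=0$ for all $b\in F_r^\times$. So every such $b$ is a norm from $F_{r+1}$.
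\end{proof}

\begin{corollary}\label{cor:mu}
Let $k\subset F$ be small, and let $\ell\neq\operatorname{char}F$ be a prime. For every elliptic curve $E$ over $k$ and every $k$-homomorphism $f:\mu_\ell\to E$, the map $f_*:H^1(F,\mu_\ell)\to H^1(F,E)$ is zero.
\end{corollary}

\begin{proof}
Let $\ell^n$ kill the $\ell$-primary part of $H^1(F,E)$. Over some finite Galois extension $k'/k$, the map $f$ extends to $f':\mu_{\ell^{n+1}}\to E$. By Corollary \ref{cor:norms}, any $\beta\in H^1(F,\mu_\ell)$ is the corestriction of the Kummer class $(b')_\ell$ of some $b'\in(Fk')^\times$. Then
\[
f_*\beta=\operatorname{cores}f_*(b')_\ell=\ell^n\operatorname{cores}f'_*(b')_{\ell^{n+1}}=0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:brauer}}\label{sec:prf.brauer}

\begin{lemma}\label{lem:isogeny}
Let $E\to E'$ be an isogeny of elliptic curves over a field $F$, with kernel $Z$, and let $Z^D\subset E'$ be the kernel of the dual isogeny. Suppose that $H^1(F,Z)\to H^1(F,E)$ and $H^1(F,Z^D)\to H^1(F,E')$ are zero. Then, for every commutative extension $1\to\Gm\to\widetilde Z\to Z\to1$, the boundary map $H^1(F,Z)\to\Br(F)$ is zero.
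\end{lemma}

\begin{proof}
The group $Z^D$ is the Cartier dual of $Z$. Under the identifications $\Ext^1(E,\Gm)=E(F)$ and $\Ext^1(Z,\Gm)=H^1(F,Z^D)$, restriction of extensions is, up to sign, the Kummer map of the dual isogeny. This map is onto by the second assumption. So $\widetilde Z$ is the restriction of an extension of $E$, and its boundary map factors through $H^1(F,E)$. Now use the first assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:brauer}]
Suppose that $\alpha\in\Br(F)$ has prime order $\ell$. We may replace $F$ by any finite separable extension over which $\alpha$ stays non-zero, for example one of degree prime to $\ell$. Take a finite Galois splitting field of $\alpha$, pass to the fixed field of a Sylow $\ell$-subgroup, and go up a chain of cyclic extensions of degree $\ell$, stopping just before $\alpha$ splits. Then $\alpha$ is split by a cyclic extension of degree $\ell$. So $\alpha=(\chi,b)$ with $\chi\in H^1(F,\bZ/\ell)$ and $b\in F^\times$.

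\begin{enumerate}[{Case} 1.]
\item $\ell\neq\operatorname{char}F$.

Let $E$ be an elliptic curve over the prime field. After an extension of degree prime to $\ell$, the group $\Gal_F$ acts on $E[\ell]$ through an $\ell$-group. Then there is a small field $k\subset F$ that contains the $\ell$-th roots of unity and over which $E$ has a point of order $\ell$. Let $Z\cong\bZ/\ell$ be generated by this point, and put $E'=E/Z$. Both $Z$ and $Z^D$ are isomorphic to $\mu_\ell$ over $k$, so Corollary \ref{cor:mu} gives the hypotheses of Lemma \ref{lem:isogeny}. The boundary of $\chi$ for the extension $\widetilde Z=(\Gm\times\bZ)/\langle(b,\ell)\rangle$ is $\pm(\chi,b)$. Hence $\alpha=0$.

\item $\ell=p=\operatorname{char}F$.

Let $E$ be a supersingular elliptic curve over $\mathbb F_p$. Since $E[p]$ is an extension of $\alpha_p$ by $\alpha_p$, we have $H^2(F,E[p])=0$. So $H^1(F,E)$ is $p$-divisible. Having finite exponent, it has no $p$-torsion. Thus Lemma \ref{lem:isogeny} applies to the Frobenius isogeny $E\to E$, whose kernel is $\alpha_p$.

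The class $\alpha$ is represented by an algebra with generators $\theta,z$ and relations $\theta^p-\theta=a$, $z^p=b$, $z\theta z^{-1}=\theta-1$, for some $a\in F$. Putting $w=z^{-1}\theta$ and $c=a/b$, we identify this algebra with
\[
D_c=F\langle z,w\rangle/(z^p-b,\ w^p-c,\ wz-zw-1).
\]
The algebra $D_0$ is $\End_F(B)$, where $B=F[z]/(z^p-b)$ and $w$ acts as $d/dz$. The group $\alpha_p$ acts on $D_0$ by $z\mapsto z$, $w\mapsto w+s$, and $D_c$ is the twist of $D_0$ by the torsor $\{s^p=c\}$.

Let $\widetilde Z$ be the pullback of $\GL_p\to\PGL_p$ along this action. Its image in $\GL_p$ centralizes $z$, so it lies in the unit group scheme of $B$. Hence $\widetilde Z$ is commutative. Up to sign, $\alpha$ is the boundary of the above torsor for $\widetilde Z$, so $\alpha=0$.
\end{enumerate}
In both cases we have reached a contradiction.
\end{proof}

\begin{remark}\label{rem:sharp}
Neither of the two natural weakenings of condition 1 in Theorem \ref{thm:periods} is sufficient.
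\begin{enumerate}
\item \emph{Finitely many dimensions.} Let $A$ be a simple complex abelian variety of dimension greater than $g$, and let $Q$ be a non-trivial $A$-torsor over $\mathbb C((t))$. Over any extension field, a rational map to $Q$ from a torsor under an abelian variety of dimension at most $g$ is constant. So $Q$ stays non-trivial over the function field of such a torsor. Iterating transfinitely gives a field $F\notin\cF_w$ with $e_1=\dots=e_g=1$.

\item \emph{A bound depending on $A$.} Let $F$ be the fixed field of a Sylow $\ell$-subgroup of $\Gal_{\bQ_p}$, with $\ell\neq p$. Then $\Br(F)=\bQ_\ell/\bZ_\ell$, so $F\notin\cF_w$. For an abelian variety $A$ over $F$, the group $H^1(F,A)$ is the union of the groups $H^1(K,A)[\ell^\infty]$, for large finite extensions $K\subset F$ of $\bQ_p$. By Tate duality \cite[I.3.4]{Mi}, these have order at most $\#A^\vee(F)[\ell^\infty]$. This number is finite, since the $\ell$-adic Galois image has an open pro-$\ell$ subgroup, and so $F\cap K(A^\vee[\ell^\infty])$ is finite over $K$. Thus every $H^1(F,A)$ is finite.
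\end{enumerate}
\end{remark}

\section{Onto presentations (Proof of Theorem \ref{thm:main})}\label{sec:onto}

Call a field-valued point $x\in\fX(F)$ \emph{admissible} if $F\in\cF_w$ or if $\Aut(x)$ is affine. The following two propositions extend \cite[Theorem B and Proposition 3.1]{AA}, except that the field extensions in them are allowed to be inseparable.

\begin{proposition}\label{prop:almost}
For every presentation $\pi:X\to\fX$, there is an $n$ such that every admissible point of $\fX$ lifts to $X$ over an extension of degree at most $n$.
\end{proposition}

\begin{proposition}\label{prop:improve}
For every presentation $\pi:X\to\fX$ and every $n\geq1$, there is a presentation $X'\to\fX$, with $X'$ affine, having the following property. If $R$ is a Henselian local ring with residue field $F$, and $x\in\fX(R)$ is such that $x_F$ lifts to $X$ over an extension of degree at most $n$, then $x$ lifts to $X'$.
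\end{proposition}

They are proved in \S\ref{sec:almost} and \S\ref{sec:improve}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first part follows by combining the two propositions.

For the second part, note that $\fT_g$ is the classifying stack of the universal abelian scheme over the moduli stack $\mathcal A_g$. So it is smooth, quasi-separated and of finite type over $S$. Let $T=\Spec R\in\cH$ have residue field $F$, and suppose that every $\fT_g$ has a $T$-onto presentation $X_g\to\fT_g$. We show that $F\in\cF_w$.

Let $x\in\fT_g(F)$. It lifts to $X_g$ over some finite extension, so by Proposition \ref{prop:improve} it lifts to an $F$-point of some presentation $X'$. Since $X'$ is smooth over $S$, this point extends to an $R$-point. Thus $x$ extends to an element of $\fT_g(R)$, and therefore lifts to $X_g(F)$.

Apply Lemma \ref{lem:degree} below to the universal torsor over $X_g$. We get an $n_g$ such that every torsor under a principally polarized abelian variety of dimension $g$ over $F$ has a point of degree at most $n_g$. Such a torsor is killed by $n_g!$. For any $A$ of dimension $g$, the variety $(A\times A^\vee)^4$ has a principal polarization by Zarhin's trick \cite[IX.1]{MB}. So $n_{8g}!$ kills $H^1(F,A)$. Hence $F$ has bounded periods, and $F\in\cF_w$ by Theorem \ref{thm:periods}.
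\end{proof}

\subsection{Proof of Proposition \ref{prop:almost}}\label{sec:almost}

\begin{lemma}[{cf.\ \cite[\S2]{AA}}]\label{lem:degree}
Let $W\to Y$ be a surjective morphism of finite type between Noetherian algebraic spaces. There is an $n$ such that every field-valued point of $Y$ lifts to $W$ over an extension of degree at most $n$.
\end{lemma}

\begin{proof}
By Noetherian induction, we may replace $Y$ by a non-empty open subspace of $Y_{red}$, and so assume that it is an integral affine scheme. Passing to an \'etale cover, we may assume that $W$ is affine. After shrinking $Y$ again, the closure of a closed point of the generic fiber is finite and flat over $Y$. Take $n$ to be its degree.
\end{proof}

\begin{lemma}\label{lem:insep}
Let $F\in\cF_w$ and $[F':F]\leq d$. Every torsor $Q$ under a $g$-dimensional abelian variety over $F'$ has a point over an extension of $F'$ of degree at most $2d^g$.
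\end{lemma}

\begin{proof}
At the cost of the factor $2$, we may assume that $\sqrt{-1}\in F$. The separable closure $F_1$ of $F$ in $F'$ is then WC(0). Put $q=[F':F_1]$. If $q=1$ we are done. Otherwise, $x\mapsto x^q$ is a homomorphism $F'\to F_1$. So the Frobenius twist $Q^{(q)}$ descends to a torsor under an abelian variety over $F_1$, and has an $F'$-point. The relative Frobenius $Q\to Q^{(q)}$ is finite and flat of degree $q^g\leq d^g$.
\end{proof}

\begin{lemma}\label{lem:BG}
Let $G$ be a finitely presented group algebraic space over a Noetherian scheme $Y$, and let $d\geq1$. There is an $n$ with the following property. Let $y\in Y(F')$ be a field-valued point such that either $G_y$ is affine or $F'$ has degree at most $d$ over a field in $\cF_w$. Then every $G_y$-torsor has a point over an extension of $F'$ of degree at most $n$.
\end{lemma}

\begin{proof}
By Noetherian induction, we may assume that $Y$ is integral and shrink it at will. The generic fiber of $G$ is a quasi-separated group algebraic space of finite type over a field, hence a scheme. Its identity component is an extension of an abelian variety by an affine group scheme, possibly non-smooth \cite[\S9.2, Theorem 1]{BLR}. Spreading out, we get fppf exact sequences
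\[
1\to G^0\to G\to\Phi\to1,\qquad 1\to H\to G^0\to A\to1,
\]
where $\Phi$ is finite \'etale of some degree $c$ and $A$ is an abelian scheme of some dimension $g$. We also get an embedding $H\subset\GL_{r,Y}$ whose quotient $\GL_{r,Y}/H$ is a scheme of finite type over $Y$.

Let $Q$ be a $G_y$-torsor. After an extension of degree at most $c$, the finite scheme $Q/G^0_y$ has a point. The fiber over it is a $G^0_y$-torsor $Q_1\subset Q$. After a further extension of degree at most $2(cd)^g$, the $A_y$-torsor $Q_1/H_y$ has a point: if $G_y$ is affine then $A_y=0$, and otherwise Lemma \ref{lem:insep} applies. The fiber over this point is an $H_y$-torsor $Q_2\subset Q_1$. By Hilbert 90, $Q_2$ is the fiber of $\GL_{r,Y}\to\GL_{r,Y}/H$ over a rational point. Lemma \ref{lem:degree}, applied to this map, bounds the degree of a point of $Q_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:almost}]
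By Noetherian induction and \cite[Tag 06RC]{SP}, we may assume that $\fX$ is a gerbe over an algebraic space $Y$, which is quasi-separated and of finite type over $S$. Let $d$ be given by Lemma \ref{lem:degree} for $X\to Y$. For an admissible $x\in\fX(F)$, there are an extension $F'/F$ of degree at most $d$ and a point $y\in X(F')$ with the same image in $Y$ as $x$. The space of isomorphisms between $\pi(y)$ and $x_{F'}$ is a torsor under $\Aut(\pi(y))$, and this group is affine if $\Aut(x)$ is. Apply Lemma \ref{lem:BG} to the pullback to $X$ of the inertia stack.
\end{proof}

\subsection{Proof of Proposition \ref{prop:improve}}\label{sec:improve}

We use two known facts.
\begin{enumerate}[(i)]
\item Weil restriction along a finite locally free morphism takes finitely presented algebraic spaces to finitely presented algebraic spaces \cite[\S3]{Ry}. By the infinitesimal lifting criterion, it takes smooth surjective ones to smooth surjective ones.
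\item A quasi-compact and quasi-separated algebraic space has an \'etale cover by an affine scheme to which all field-valued points lift \cite[5.7.6]{RG}.
\end{enumerate}

\begin{notation}
Let $\mathbf d=(d_1,\dots,d_r)$ be a possibly empty sequence of integers $d_i\geq2$. Let $\bU_{\mathbf d}$ be the affine space over $\bZ$ of systems $(f_1,\dots,f_r)$ in which $f_i$ is a polynomial in $z_1,\dots,z_i$, monic of degree $d_i$ in $z_i$, and of degree less than $d_j$ in $z_j$ for $j<i$. Let $\bU$ be the disjoint union of the $\bU_{\mathbf d}$ with $\prod d_i\leq n$, and let $\bU'\to\bU$ be the zero scheme of the universal system.
\end{notation}

The map $\bU'\to\bU$ is finite, locally free and surjective. Every field extension of degree at most $n$ is a tower of simple extensions, so it occurs as a fiber of this map.

\begin{proof}[Proof of Proposition \ref{prop:improve}]
Let $W$ be the stack whose $T$-points consist of $x\in\fX(T)$, $u\in\bU(T)$, and a lift to $X$ of the restriction of $x$ to $T'=T\times_\bU\bU'$. The lift includes the choice of an isomorphism. The fiber of $W\to\fX\times\bU$ over $(x,u)$ is $\Res_{T'/T}(X\times_\fX T')$. By (i), the map $W\to\fX$ is representable, smooth, surjective and finitely presented.

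An automorphism of an object of $W$ is an automorphism of $x$ that becomes trivial over $T'$. Since $T'\to T$ is faithfully flat, it is trivial. So $W$ is an algebraic space. Let $X'\to W$ be a cover as in (ii). Then $X'\to\fX$ is a presentation.

Let $x\in\fX(R)$ be as in the statement. By construction, $x_F$ lifts to $W$, hence to $X'$. So the smooth, finitely presented algebraic space $X'\times_\fX\Spec R$ over $R$ has an $F$-point. By (ii), this point lifts to an affine scheme that is \'etale over it, hence smooth over $R$. By Hensel's lemma it extends to an $R$-point, which gives a lift of $x$.
\end{proof}

\appendix
\section{Pointed elliptic curves with prescribed monodromy}\label{app:curves}

In this appendix we prove Proposition \ref{prop:curves} by specializing one family. The curve
\[
E_\lambda:\quad y^2+xy=x^3+\lambda
\]
has discriminant $\Delta=-\lambda(1+432\lambda)$ and invariant $j=1/\Delta$, in every characteristic. A point $P=(x,y)$ of the plane lies on $E_\lambda$ for the single value $\lambda=y^2+xy-x^3$. So the open set $Y\subset\mathbb A^2_K$ where $\Delta\neq0$ parametrizes pointed elliptic curves. Their adapted bases form a finite \'etale $\Aff$-torsor $Y'\to Y$.

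\begin{lemma}\label{lem:generic}
The geometric monodromy group of $Y'\to Y$ is $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma_0\subset\SL_2(\bZ/N)$ be the image of the Galois group of $\bar K(\lambda)$ acting on $E_\lambda[N]$. By Igusa's theorem \cite{Ig}, for an elliptic curve over $\bar K(j)$ with invariant $j$, the Galois group maps onto $\SL_2(\bZ/N)/\{\pm1\}$. The curve $E_\lambda$ is a quadratic twist of the base change of such a curve, and $[\bar K(\lambda):\bar K(j)]\leq2$. So $\pm\Gamma_0$ has index at most $2$ in $\SL_2(\bZ/N)$.

At $\lambda=0$, the curve is a Tate curve with $v(q)=1$. So $\Gamma_0$ contains a conjugate of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The conjugates of this matrix generate $\SL_2(\bZ/N)$, so none of them lies in a subgroup of index $2$. Applying this to $\pm\Gamma_0$ and then to $\Gamma_0$, we get $\Gamma_0=\SL_2(\bZ/N)$.

The field $\bar K(Y)$ is the function field of $E_\lambda$ over $\bar K(\lambda)$, and $P$ is the generic point. This field extension is regular, so the monodromy on $E[N]$ is still $\SL_2(\bZ/N)$. Since the cover $[N]:E_\lambda\to E_\lambda$ is geometrically connected, the monodromy group also contains all translations.
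\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
For $v\in\Sigma$, let $\Omega_v\subset Y(K_v)$ be the set of points of type $(a_v,b_v)$. The isomorphism class of the fiber of the torsor $Y'\to Y$ is locally constant on $Y(K_v)$, by Krasner's lemma. So $\Omega_v$ is open.

It is also non-empty. If $v(\lambda)=a_v$, then $E_\lambda$ has split multiplicative reduction and $v(\Delta)=a_v$. So it is a Tate curve with $v(q)=a_v$. Any $z\in K_v^\times\smallsetminus q^\bZ$ with $v(z)=b_v$ gives an affine point of $E_\lambda$, hence a point of $\Omega_v$.

By Lemma \ref{lem:generic}, the set of points of $Y(K)$ for which the image of $\rho_{E,P}$ contains $\Gamma$ contains a separable Hilbert subset of $K^2$. Over a Hilbertian field, such a subset is dense in $\prod_{v\in\Sigma}K_v^2$ \cite[Lemma 3.4]{Ge}. So it meets $\prod_v\Omega_v$.
\end{proof}

\end{document}
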